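\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\emptyset}{\varnothing}

\title[An elementary proof of Arbesfeld's symmetry]
{An elementary proof of Arbesfeld's symmetry for the Hilbert scheme of points on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using K-theoretic Donaldson-Thomas theory, Arbesfeld proved that a generating series of Euler characteristics of tautological bundles on the Hilbert schemes of points on $\C^2$ has a hidden $S_3\times S_2$ symmetry. We give a short proof that uses neither threefolds nor symmetric functions.

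One rational function identity yields an addition law for an explicit triangular matrix indexed by the partitions inside a rectangle. A three-line computation with this law then turns the series into a sum in which every term has the full symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A series of tautological Euler characteristics}
The Hilbert scheme $(\C^2)^{[n]}$ of length $n$ subschemes $Y\subset\C^2$ carries a rank $n$ vector bundle $\cO^{[n]}$ with fibers $H^0(\cO_Y)$. This bundle is equivariant for the torus $\mathrm{diag}(t_1,t_2)$ acting on the plane. For a vector bundle $\mathcal V$, write $\Lambda^\bullet_m\mathcal V=\sum_i(-m)^i\Lambda^i\mathcal V$ and $\Sym^\bullet_y\mathcal V=\sum_i y^i\Sym^i\mathcal V$. The following series was introduced in \cite{A1}.

\begin{definition}
With $\chi$ denoting the equivariant Euler characteristic on $(\C^2)^{[n]}$, let $F(z,m_1,m_2,m_3,y)$ be
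\[
\sum_{n\ge0}(-z)^n\chi\Big(\Lambda^\bullet_{m_1}(\cO^{[n]})^\vee\otimes\Lambda^\bullet_{m_2}(\cO^{[n]})^\vee\otimes\Lambda^\bullet_{m_3y}\cO^{[n]}\otimes\Sym^\bullet_y\cO^{[n]}\otimes\Lambda^n\cO^{[n]}\Big).
\]
\end{definition}

\subsubsection{The sum over partitions}
Put
\[
q_1=t_1^{-1},\qquad q_2=t_2^{-1},\qquad q=q_1q_2 .
\]
The torus-fixed points are indexed by partitions $\lambda\subset\Z_{\ge0}^2$. We identify a box $(k_1,k_2)$ with the monomial $x=q_1^{k_1}q_2^{k_2}$, so that the fiber of $\cO^{[n]}$ at $\lambda$ has character $V_\lambda=\sum_{x\in\lambda}x$. The character of the cotangent space has two standard forms (see \cite{ES}, \cite[Prop.~5.8 and its proof]{Na} or \cite[Sec.~3.4]{O}):
\begin{align}
T_\lambda^\vee&=\sum_{\square\in\lambda}\Big(q_1^{-l(\square)}q_2^{a(\square)+1}+q_1^{l(\square)+1}q_2^{-a(\square)}\Big)\nonumber\\
&=V_\lambda^\vee+qV_\lambda-(1-q_1)(1-q_2)V_\lambda V_\lambda^\vee .\label{cotangent}
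\end{align}
Here $a(\square)$ and $l(\square)$ are the arm and leg lengths, and ${}^\vee$ inverts $q_1$ and $q_2$. Let $w_\lambda$ be the product of $(1-u)^{-1}$ over the $2|\lambda|$ monomials $u$ of $T^\vee_\lambda$. Localization \cite[Thm~3.5]{T} gives
\begin{equation}\label{Floc}
F=\sum_\lambda w_\lambda\prod_{x\in\lambda}\Big(1-\frac{m_1}{x}\Big)\Big(1-\frac{m_2}{x}\Big)\frac{-zx\,(1-m_3yx)}{1-yx},
\end{equation}
an element of $\Q(q_1,q_2)[m_1,m_2,m_3][[y,z]]$. Formulas \eqref{cotangent} and \eqref{Floc} are the only results that our proof takes from the literature.

\subsubsection{The symmetry}
Our goal is the main theorem of \cite{A1}, together with the accompanying formula for the normalizing factor.

\begin{theorem}[{\cite[Thm~1.2, Prop.~1.3]{A1}}]\label{symmetry}
The quotient
\[
\frac{F(z,m_1,m_2,m_3,y)}{F(z,m_1,m_2,m_3,0)}
\]
is invariant under all permutations of $m_1,m_2,m_3$ and under the exchange of $y$ and $z$. Its denominator equals
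\begin{equation}\label{Pdef}
P=\exp\bigg(-\sum_{n\ge1}\frac{z^n}{n}\,\frac{(1-m_1^n)(1-m_2^n)}{(1-q_1^n)(1-q_2^n)}\bigg).
\end{equation}
\end{theorem}

We obtain all of these assertions from one identity.

\begin{theorem}\label{formula}
We have $F=P\cdot G$, where
\begin{equation}\label{Gdef}
G=\sum_\lambda(-yz)^{|\lambda|}\,w_\lambda\prod_{x\in\lambda}\frac{(x-m_1)(x-m_2)(x-m_3)}{(1-yx)(1-zx)} .
\end{equation}
\end{theorem}

Indeed, $G=1$ at $y=0$. So the denominator in Theorem \ref{symmetry} is $P$ and the quotient is $G$, each term of which has the required symmetries.

\subsection{Approaches to the symmetry}

\subsubsection{Earlier proofs}
The proof in \cite{A1} compares two limits of the K-theoretic Donaldson-Thomas partition function for each of two toric threefolds. It needs a slope independence theorem, the Nekrasov-Okounkov computation of limits of the vertex, the refined topological vertex, and a sequence of skew Schur function summations.

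A second approach goes through Macdonald polynomials. As reported in \cite{A1}, Mellit observed that specializations of Theorem \ref{symmetry} follow from \cite[Sec.~7]{M}. Related symmetries are derived in \cite{A2,GoM} from identities of Garsia, Haiman and Tesler \cite{GHT}. The shortest route we know from published results to the whole theorem is to recognize $F$ as a basic hypergeometric series with Macdonald polynomial argument; see Section \ref{dictionary}. Theorem \ref{symmetry} then follows from the Heine transformation of Baker and Forrester \cite[Sec.~2]{BF}, and Theorem \ref{formula} is equivalent to their $q$-Pfaff-Kummer transformation \cite[Sec.~5]{BF}. In particular, we claim novelty for the proof of Theorem \ref{formula}, not for its statement.

In the second approach, the duality of $F$ is inherited from the Macdonald-Koornwinder duality. A complete proof along those lines includes that duality, the construction of the Macdonald polynomials, their principal specialization and their $q$-binomial theorem; see \cite[Ch.~VI]{Mac} and \cite[Sec.~1]{BF}. None of these is used below.

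\subsubsection{The present proof}
It suffices to treat $m_i=q_i^{N_i}$, when only the partitions inside an $N_1\times N_2$ rectangle contribute. We write down a triangular matrix $E$ indexed by these partitions, and let $E[f]$ be the matrix obtained by weighting every added box $x$ by $f(x)$. A short induction leads to the addition law
\begin{equation}\label{introadd}
E[a+bx]=E[bx]\,E[a].
\end{equation}
Up to explicit factors, $F$ and $G$ are corner entries of products of the form $E[f]E[g]$, and \eqref{introadd} converts one product into the other.

\subsubsection{Origins of the ingredients}
The sums over subsets in Section \ref{secexchange} are Feigin-Odesskii shuffle products; see \cite{FHHSY}. The case $b=0$ of Lemma \ref{subsets} is the trigonometric form of an identity of Ruijsenaars \cite{R}. Proving such identities by residues, and then specializing the variables to geometric progressions, is a familiar method; see \cite{LSW}. Evaluation on skew diagrams is how the shuffle algebra acts on the K-theory of Hilbert schemes \cite{FT,SV,Ne}; see also \cite{GG}. The law \eqref{introadd} is modeled on the five-term relation of Garsia and Mellit \cite{GaM}, who proved that relation using \cite{GHT}; a skein-theoretic proof is given in \cite{H}. What we add is the exchange relation for $b\neq0$, the derivation of \eqref{introadd} from it, and the application to $F$. We have not seen these steps elsewhere.

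\subsection{Outline}
Section \ref{secexchange} establishes the exchange relation. Section \ref{secaddition} deduces the addition law and computes the corner entries. Section \ref{secproof} proves Theorem \ref{formula}.

\subsection{Notation}
From now on $q_1,q_2$ are algebraically independent complex numbers with $|q|<1$. This embeds $\Q(q_1,q_2)$ in $\C$, so no generality is lost. Set
\[
\zeta(u)=\frac{(1-q_1u)(1-q_2u)}{(1-u)(1-qu)} .
\]
This function satisfies
\begin{equation}\label{zetaprops}
\zeta(0)=\zeta(\infty)=1,\qquad \zeta\Big(\frac1{qu}\Big)=\zeta(u).
\end{equation}
For finite sets $I,J$ of boxes or of variables, we abbreviate
\[
f(I)=\prod_{x\in I}f(x),\qquad \zeta(I,J)=\prod_{x\in I,\ x'\in J}\zeta(x'/x).
\]
An expression such as $a+bx$, when used as an argument in place of $f$, stands for the function $x\mapsto a+bx$.

\section{An exchange relation}\label{secexchange}

\subsection{Sums over subsets}
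For polynomials $f,g$ and variables $X=\{x_1,\dots,x_n\}$, set
\[
S_n(f,g)=\sum_{X=I\sqcup J}f(I)\,g(J)\,\zeta(I,J).
\]

\begin{lemma}\label{subsets}
For all $a,b,c\in\C$, we have
\[
S_n(a+bx,\ c+qbx)=S_n(c+bx,\ a+qbx).
\]
\end{lemma}

\begin{proof}
Let $D_n$ be the difference of the two sides. Clearly $D_0=D_1=0$. Let $n\ge2$ and assume that $D_{n-1}=D_{n-2}=0$.

The function $D_n$ has at most simple poles, along the hyperplanes $x_i=x_j$ and $x_i=qx_j$ with $i\ne j$. It is symmetric in $x_1,\dots,x_n$, so poles of the first kind do not occur. Along $x_1=qx_2$, the singular terms of $S_n(f,g)$ are those with $x_1\in I$ and $x_2\in J$. In such a term, a variable $x_k$ with $k\geq3$ is coupled to $x_1,x_2$ by the factor $\zeta(x_2/x_k)$ if $x_k\in I$, and by $\zeta(x_k/x_1)$ if $x_k\in J$. By \eqref{zetaprops}, these two factors agree when $x_1=qx_2$. So, up to a factor independent of $f$ and $g$, the residue is
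\[
f(qx_2)\,g(x_2)\,S_{n-2}(f,g)(x_3,\dots,x_n).
\]
On both sides of the lemma, $f(qx_2)g(x_2)=(a+qbx_2)(c+qbx_2)$. The residue of $D_n$ is therefore a multiple of $D_{n-2}=0$. By symmetry, $D_n$ is a polynomial.

Since $\zeta(0)=\zeta(\infty)=1$, we have
\[
\lim_{x_1\to\infty}\frac{D_n}{x_1}=(1+q)b\,D_{n-1}=0,\qquad D_n\big|_{x_1=0}=(a+c)D_{n-1}=0 .
\]
The first equation shows that $D_n$ does not depend on $x_1$, and the second then gives $D_n=0$.
\end{proof}

\subsection{Matrices indexed by partitions}
Fix $N_1,N_2\ge1$, and let $R$ be the rectangle of boxes $(k_1,k_2)$ with $0\le k_i<N_i$. We work with complex matrices $A=(A_{\mu\lambda})$ indexed by the partitions contained in $R$. All of them are \emph{unitriangular}: $A_{\lambda\lambda}=1$, and $A_{\mu\lambda}=0$ unless $\mu\subset\lambda$. For a function $f\colon R\to\C$, define the unitriangular matrix $A[f]$ by
\[
A[f]_{\mu\lambda}=A_{\mu\lambda}\,f(\lambda\setminus\mu).
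\]
Directly from the definition,
\begin{equation}\label{twist}
(AB)[f]=A[f]\,B[f],\qquad A[f][g]=A[fg].
\end{equation}
Let $L$ be the unitriangular matrix with entries
\[
L_{\mu\lambda}=\zeta(\mu,\lambda\setminus\mu)\qquad(\mu\subset\lambda).
\]
If $x\in\mu$ and $x'\notin\mu$ are boxes, then $x$ differs from $x'$, $q_1x'$, $q_2x'$ and $qx'$. So every factor of $L_{\mu\lambda}$ is finite and nonzero.

\begin{proposition}\label{exchange}
For all $a,b,c\in\C$, we have
\[
L[a+bx]\,L[c+qbx]=L[c+bx]\,L[a+qbx].
\]
\end{proposition}

\begin{proof}
Fix $\mu\subset\lambda$. By the definition of $L$,
\begin{equation}\label{product}
\big(L[f]L[g]\big)_{\mu\lambda}=L_{\mu\lambda}\sum f(I)\,g(J)\,\zeta(I,J),
\end{equation}
where the sum is over the decompositions $\lambda\setminus\mu=I\sqcup J$ for which $\mu\cup I$ is a partition. Take $S_n(f,g)$ with one variable for each box of $\lambda\setminus\mu$, and set the variable of the box $(k_1,k_2)$ equal to $q_1^{k_1}s^{k_2}$. No denominator vanishes identically in $s$. By Lemma \ref{subsets}, it suffices to show that the result tends to the sum in \eqref{product} as $s\to q_2$. The terms for which $\mu\cup I$ is a partition are regular at $s=q_2$ and give that sum, so we must show that the other terms tend to zero.

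Let $e_1=(1,0)$ and $e_2=(0,1)$, and for a vector $e$ put
\[
J_e=\{\square\in J\mid \square+e\in I\}.
\]
If $\mu\cup I$ is not a partition, then $J_{e_1}$ or $J_{e_2}$ is nonempty. If $J_{e_1}\neq\emptyset$, the term contains the factor $\zeta(q_1^{-1})=0$ and vanishes for all $s$.

Suppose that $J_{e_1}=\emptyset$ and $J_{e_2}\ne\emptyset$. At $s=q_2$, each element of $J_{e_2}$ contributes a zero, each element of $J_{e_1+e_2}$ contributes a simple pole, and there are no other poles. Let $\square\in J_{e_1+e_2}$. The boxes $\square+e_1$ and $\square+e_2$ lie in $\lambda\setminus\mu$, and $J_{e_1}=\emptyset$ forces $\square+e_1\in J$ and $\square+e_2\in I$. Thus both $\square$ and $\square+e_1$ belong to $J_{e_2}$. It follows that $J_{e_1+e_2}$ is a subset of $J_{e_2}$ that omits the elements with largest first coordinate. So the zeros outnumber the poles, and the term tends to zero.
\end{proof}

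\section{The addition law}\label{secaddition}

\subsection{An infinite product}
Since $L[q^k]=1+O(|q|^k)$, the product
\[
E=L[1]\,L[q]\,L[q^2]\cdots
\]
converges to a unitriangular matrix. By \eqref{twist}, we have $E[f]=L[f]L[qf]L[q^2f]\cdots$.

\begin{proposition}\label{addition}
For all $a,b\in\C$ and $f\colon R\to\C$, we have
\begin{gather}
E[f]=L[f]\,E[qf]=E[qf]\,L[f],\label{shift}\\
E[af]\,E[bf]=E[bf]\,E[af],\label{commute}\\
E[(a+bx)f]=E[bxf]\,E[af].\label{add}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{twist} we may assume that $f=1$. Proposition \ref{exchange} with $b=0$ says that the matrices $L[a]$, $a\in\C$, commute with one another. This gives \eqref{shift} and \eqref{commute}.

Proposition \ref{exchange} with $c=0$ reads $L[a+bx]L[qbx]=L[bx]L[a+qbx]$. Applying it $k$ times, we find
\[
L[a+bx]\cdot L[qbx]\cdots L[q^kbx]=L[bx]\cdots L[q^{k-1}bx]\cdot L[a+q^kbx].
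\]
As $k\to\infty$ this becomes $L[a+bx]E[qbx]=E[bx]L[a]$. Applying the latter identity to $(q^ja,q^jb)$ for $j=k-1,\dots,0$, we find
\[
L[a+bx]\cdots L[q^{k-1}(a+bx)]\cdot E[q^kbx]=E[bx]\cdot L[a]\cdots L[q^{k-1}a].
\]
As $k\to\infty$ we have $E[q^kbx]\to1$, and we obtain \eqref{add}.
\end{proof}

\subsection{Corner entries}
Specialize
\begin{equation}\label{spec}
m_1=q_1^{N_1},\qquad m_2=q_2^{N_2}.
\end{equation}
Every nonempty partition contains the box $1$, and every nonempty $R\setminus\lambda$ contains the opposite corner $m_1m_2/q$ of $R$. Hence, for any matrix $A$,
\begin{align}
(E[f]\,A)_{\emptyset\lambda}&=A_{\emptyset\lambda}&&\text{if } f(1)=0,\label{firstrow}\\
(A\,E[f])_{\lambda R}&=A_{\lambda R}&&\text{if } f(m_1m_2/q)=0.\label{lastcolumn}
\end{align}
For a function $\varphi\colon R\to\C$, set
\[
\langle\varphi\rangle=\sum_{\lambda\subset R}w_\lambda\prod_{x\in\lambda}\Big(1-\frac{m_1}{x}\Big)\Big(1-\frac{m_2}{x}\Big)\varphi(x).
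\]

\begin{proposition}\label{corner}
Let $C=\prod_{x\in R}(1-m_1m_2/x)^{-1}$. If $g$ has no zeros on $R$, then
\[
\big(E[f]\,E[g]\big)_{\emptyset R}=C\,g(R)\,\langle f/g\rangle .
\]
\end{proposition}

\begin{proof}
The left-hand side is $g(R)\sum_\lambda E_{\emptyset\lambda}E_{\lambda R}\,f(\lambda)/g(\lambda)$, so we compute the first row and the last column of $E$. By \eqref{add} and \eqref{shift},
\begin{align*}
E[1-qx]&=E[-qx]\,E[q]\,L=E[q-qx]\,L,\\
E[x-m_1m_2]&=L[x]\,E[qx]\,E[-m_1m_2]=L[x]\,E[qx-m_1m_2].
\end{align*}
Apply \eqref{firstrow} to the first line and \eqref{lastcolumn} to the second. As $L_{\emptyset\lambda}=1$, we get
\begin{equation}\label{rowcolumn}
E_{\emptyset\lambda}=\prod_{x\in\lambda}\frac1{1-qx},\qquad
E_{\lambda R}=L_{\lambda R}\prod_{x\in R\setminus\lambda}\frac1{1-m_1m_2/x}.
\end{equation}

Next, $(1-q_1)(1-q_2)V_R=(1-m_1)(1-m_2)$, so \eqref{cotangent} gives
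\[
(1-q_1)(1-q_2)V_\lambda^\vee(V_R-V_\lambda)=T_\lambda^\vee-qV_\lambda+(m_1m_2-m_1-m_2)V_\lambda^\vee .
\]
When the products on either side are expanded, the monomial $1$ never occurs. We may therefore apply the map $\sum n_uu\mapsto\prod(1-u)^{-n_u}$, where $u$ runs over the monomials in $q_1^{\pm1},q_2^{\pm1}$ other than $1$. This map sends $(1-q_1)(1-q_2)u$ to $\zeta(u)$ and $T^\vee_\lambda$ to $w_\lambda$. Thus
\[
L_{\lambda R}=w_\lambda\prod_{x\in\lambda}\frac{(1-qx)(1-m_1/x)(1-m_2/x)}{1-m_1m_2/x}.
\]
Together with \eqref{rowcolumn}, this yields
$E_{\emptyset\lambda}E_{\lambda R}=C\,w_\lambda\prod_{x\in\lambda}(1-m_1/x)(1-m_2/x)$, as required.
\end{proof}

\section{The symmetric formula}\label{secproof}

We now prove Theorem \ref{formula}.

\subsection{Rectangular specializations}
Assume \eqref{spec}. Let $m_3,y,z\in\C$, with $y$ and $z$ small, and put $p=m_3yz$. Define
\begin{align*}
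f_1&=px^2-zx,& g_1&=1-yx,\\
f_2&=px^2-yzx^3,& g_2&=(1-zx)(1-yx).
\end{align*}
A partition that is not contained in $R$ contains the box $m_1$ or the box $m_2$, so it contributes zero to \eqref{Floc} and to \eqref{Gdef}. Both series are therefore finite sums of rational functions, and
\[
F=\langle f_1/g_1\rangle,\qquad G=\langle f_2/g_2\rangle .
\]
Two applications of \eqref{add} give $E[g_2]=E[-zxg_1]E[g_1]=E[yzx^2]E[-zx]E[g_1]$. Using \eqref{add}, then \eqref{commute}, then \eqref{add} again, we compute
\begin{align*}
E[f_2]\,E[g_2]&=E[-yzx^3]\,E[px^2]\cdot E[yzx^2]\,E[-zx]\,E[g_1]\\
&=E[-yzx^3]\,E[yzx^2]\cdot E[px^2]\,E[-zx]\cdot E[g_1]\\
&=E[yzx^2(1-x)]\cdot E[f_1]\cdot E[g_1].
\end{align*}
By \eqref{firstrow}, the first factor of the last line has no effect on the $(\emptyset,R)$ entry. Proposition \ref{corner} now gives $g_2(R)\,G=g_1(R)\,F$, that is,
\[
F=\prod_{x\in R}(1-zx)\cdot G .
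\]
The product on the right equals $P$, because
\[
\sum_{x\in R}x^n=\frac{(1-m_1^n)(1-m_2^n)}{(1-q_1^n)(1-q_2^n)}.
\]
Expanding at $y=z=0$, we conclude that $F=PG$ holds as an identity of power series under \eqref{spec}.

\subsection{Arbitrary parameters}
The coefficient of $y^kz^n$ in $F-PG$ is a polynomial in $m_1,m_2,m_3$. We have shown that it vanishes on
\[
\{q_1,q_1^2,\dots\}\times\{q_2,q_2^2,\dots\}\times\C .
\]
This is a product of three infinite sets, so the polynomial is zero. Theorem \ref{formula} is proved, and with it Theorem \ref{symmetry}.\qed

\subsection{Relation to hypergeometric series}\label{dictionary}
We end with the dictionary mentioned in the introduction; it plays no part in the proof. Let $m_1=q_1^N$ and take the Macdonald parameters to be $(q_2,q_1^{-1})$. In the notation of \cite{BF}, the principal specialization formula identifies \eqref{Floc} term by term with
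\[
{}_2\Phi_1\bigg[\begin{matrix}m_2^{-1},\ m_3y\\ y\end{matrix}\,;\ zm_2,\ zm_2q_1,\ \dots,\ zm_2q_1^{N-1}\bigg].
\]
In the same way, \eqref{Gdef} is a ${}_2\Phi_2$ series with upper parameters $m_2^{-1},m_3^{-1}$ and lower parameters $y,z$. For $N=1$, Theorem \ref{formula} is Jackson's classical transformation of a ${}_2\phi_1$ series into a ${}_2\phi_2$ series \cite[Sec.~1.5]{GR}. That case suggested the form of $G$.

\begin{thebibliography}{FHHSY}

\bibitem[A1]{A1} N.~Arbesfeld, \emph{K-theoretic Donaldson-Thomas theory and the Hilbert scheme of points on a surface}, Algebr. Geom. \textbf{8} (2021); arXiv:1905.04567.

\bibitem[A2]{A2} N.~Arbesfeld, \emph{K-theoretic descendent series for Hilbert schemes of points on surfaces}, SIGMA \textbf{18} (2022), 078.

\bibitem[BF]{BF} T.~H.~Baker and P.~J.~Forrester, \emph{Transformation formulae for multivariable basic hypergeometric series}, Methods Appl. Anal. \textbf{6} (1999); arXiv:math/9803146.

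\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem[FHHSY]{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009); arXiv:0904.2291.

\bibitem[FT]{FT} B.~Feigin and A.~Tsymbaliuk, \emph{Equivariant K-theory of Hilbert schemes via shuffle algebra}, Kyoto J. Math. \textbf{51} (2011); arXiv:0904.1679.

\bibitem[GG]{GG} A.~Garbali and A.~Gunna, \emph{Shuffle algebras, lattice paths and Macdonald functions}, arXiv:2312.06138.

\bibitem[GHT]{GHT} A.~M.~Garsia, M.~Haiman and G.~Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999), B42m.

\bibitem[GaM]{GaM} A.~Garsia and A.~Mellit, \emph{Five-term relation and Macdonald polynomials}, J. Combin. Theory Ser. A \textbf{163} (2019); arXiv:1604.08655.

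\bibitem[GR]{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[GoM]{GoM} L.~G\"ottsche and A.~Mellit, \emph{Refined Verlinde and Segre formula for Hilbert schemes}, arXiv:2210.01059.

\bibitem[H]{H} M.~Hu, \emph{A proof of the pentagon relation for skeins}, arXiv:2401.10817.

\bibitem[LSW]{LSW} R.~Langer, M.~J.~Schlosser and S.~O.~Warnaar, \emph{Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture}, SIGMA \textbf{5} (2009), 055.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[M]{M} A.~Mellit, \emph{Plethystic identities and mixed Hodge structures of character varieties}, preprint, 2016.

\bibitem[Na]{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

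\bibitem[Ne]{Ne} A.~Negu\c{t}, \emph{The $m/n$ Pieri rule}, arXiv:1407.5303.

\bibitem[O]{O} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem[R]{R} S.~N.~M.~Ruijsenaars, \emph{Complete integrability of relativistic Calogero-Moser systems and elliptic function identities}, Comm. Math. Phys. \textbf{110} (1987), 191--213.

\bibitem[SV]{SV} O.~Schiffmann and E.~Vasserot, \emph{The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\mathbb A^2$}, Duke Math. J. \textbf{162} (2013), 279--366.

\bibitem[T]{T} R.~W.~Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\end{thebibliography}

\end{document}
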